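\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\detp}{\operatorname{det}'}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Determinants of discrete Laplacians on polyhedra and zeta-regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We obtain the asymptotic expansion, constant term included, of the log-determinant of the discrete Laplacian on dilates of a lattice polyhedron in any dimension. It consists of local contributions of the faces, a logarithmic term, and the logarithm of the zeta-regularised determinant of the continuous Laplacian. This holds for all polyhedra under Dirichlet conditions and for connected Lipschitz polyhedra under Neumann conditions. In the Lipschitz case the error is $O(1/N)$, where $N$ is the dilation factor. The result carries Kenyon's asymptotics for spanning trees from the plane to all dimensions.

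\section*{Introduction}
The zeta-regularised determinant
\begin{equation}
\operatorname{det}_\zeta D_\Omega:=\exp\big(-\zeta_\Omega'(0)\big),\qquad \zeta_\Omega(s):=\sum_{\lambda_j>0}\lambda_j^{-s},
\end{equation}
is attached to the eigenvalues $0\le\lambda_1\le\lambda_2\le\cdots$ of the Dirichlet or Neumann Laplacian $D_\Omega$ of a bounded domain $\Omega\subset\R^d$. Its discrete counterpart is the product $\detp\Delta_{N\Omega}$ of the non-zero eigenvalues of the lattice Laplacian on the dilate $N\Omega$. This product counts spanning trees and gives the partition function of the lattice free field. The problem is to recover the first determinant from the second as $N\to\infty$, and to describe the divergent terms which separate them.

In the plane this is well understood. Rectangles were treated by B.~Duplantier and F.~David \cite{DD}, and logarithmic corner terms were predicted by J.~Cardy and I.~Peschel \cite{CP}. R.~Kenyon \cite{K} found the expansion for simply connected rectilinear polygons, and raised the question of its relation to the regularised determinant. The identification of the constant term is due to S.~Finski \cite{F} and to K.~Izyurov and M.~Khristoforov \cite{IK} for tiled surfaces, and to R.~Greenblatt \cite{G} for lattice polygons with Dirichlet conditions.

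In dimension $d\ge3$, logarithmic corner terms were predicted on physical grounds by V.~Privman \cite{P}. The rigorous expansions of which we are aware concern tori (\cite{CJK}, \cite{V}) and boxes (\cite{L}, \cite{HK}), where the eigenvalues are explicit. In this article we
\begin{itemize}
\item establish the expansion for lattice polyhedra of any dimension, convex or not, with faces of arbitrary rational slopes,
\item identify its constant term with $\log\det_\zeta D_\Omega$ up to local contributions of the vertices,
\item bound the error by a negative power of $N$, with the exponent $1$ for Lipschitz polyhedra.
\end{itemize}

Here is the setting. A {\sl polyhedron\/} $\Omega$ is the interior of the union of the $d$-simplices of a finite simplicial complex in $\R^d$. It is a {\sl lattice polyhedron\/} if the complex can be chosen with vertices in $\Z^d$. It is {\sl Lipschitz\/} if it is locally, after a rotation, the region above a Lipschitz graph; convex polyhedra are Lipschitz. For an open set $U\subset\R^d$, let $\Delta_U$ be the symmetric operator on $\ell^2(V)$ with quadratic form
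$${\cal E}(f)=\sum_{\{x,y\}\ {\rm edge}}\big(f(x)-f(y)\big)^2,$$
with the following conventions.
\begin{itemize}
\item {\sl Dirichlet case.} We take $V=U\cap\Z^d$, extend $f$ by zero, and sum over all nearest-neighbour edges of $\Z^d$. Every polyhedron is called {\sl admissible}, and we set $b=0$.
\item {\sl Neumann case.} We use the graph $G(U)$ formed by the vertices and edges of the closed unit lattice cubes which meet $U$. Connected Lipschitz polyhedra are called {\sl admissible}, and we set $b=1$.
\end{itemize}
Our main result (Theorem \ref{thm:main}) states that in either case there is a function $w$ on polyhedral cones such that, for every admissible lattice polyhedron,
\begin{equation}\label{eq:intro}
\log\detp\Delta_{N\Omega}=\sum_{F}w(C_F)\vol(F)\,N^{\dim F}-2\zeta_\Omega(0)\log N+\log\operatorname{det}_\zeta D_\Omega+O(N^{-\alpha}).
\end{equation}
The sum runs over the faces of $\Omega$ of dimensions $0$ to $d$, and $C_F$ is the tangent cone along $F$. The exponent $\alpha$ is positive, and equals $1$ when $\Omega$ is Lipschitz. The same expansion holds for polyhedra with arbitrary real vertices once the left-hand side is averaged over translations. We deduce the asymptotic number of spanning trees (Corollary \ref{cor:trees}) and the convergence of ratios of determinants (Corollary \ref{cor:ratio}).

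The proof separates local from macroscopic scales, as is done with the heat kernel in \cite{IK}. We use instead polynomials in $\Delta$, which have a finite range $r$. Such decompositions go back to \cite{BGM}, and the polynomials we need are those of R.~Bauerschmidt \cite{B}. For $N$ larger than a constant multiple of $r$ their traces are {\sl exactly\/} polynomial in $N$ (Proposition \ref{prop:poly}). For $N$ comparable to $r$ they are close to their continuous analogues, by an elementary eigenvalue estimate (Propositions \ref{prop:eig} and \ref{prop:large}). The two regimes overlap, so interpolation at $d+1$ values of $N$ gives the behaviour of every coefficient as $r\to\infty$ (Proposition \ref{prop:small}). This replaces any analysis of the lattice operator near edges and corners. Integration in $r$ then produces a Hadamard finite part, which is the zeta-regularised determinant.

We do not go beyond the constant term. The subsequent exponents should reflect the singularities of eigenfunctions at edges and vertices, and it would be interesting to determine them.

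\tableofcontents

\section{LOCAL SUMS OVER POLYHEDRA}
In this part $\Gamma$ is either $\Z^d$ or $\R^d$, and polyhedra have their vertices in $\Gamma$. The letters $C,c$ without a face or point attached denote positive constants in estimates. They may change from line to line and depend on the polyhedra considered, but never on $N$ or on a range.

\subsection{Faces and tangent cones}
Near a point $p\in\overline\Omega$, the set $\Omega$ coincides with $p+C_p$ for a unique open cone $C_p$, the {\sl tangent cone}. The translations preserving $C_p$ form a linear subspace $L_p$. The {\sl face\/} through $p$ is
$$F:=\{q\in p+L_p,\ C_q=C_p\},$$
and we write $C_F:=C_p$. It is relatively open in $p+L_p$, and need not be connected. We denote by $\vol(F)$ its Euclidean volume in dimension $\dim L_p$; this is $1$ for a vertex.

Each face is a union of open simplices of the complex. There are therefore finitely many faces, and their affine hulls are spanned by points of $\Gamma$. For $p$ close to $q$ we have $L_p\supset L_q+\R(p-q)$. Hence either $p$ lies in the face of $q$, or it lies in a face of larger dimension. Consequently the union $\Sigma_k(\Omega)$ of the faces of dimension $\le k$ is closed, and $\overline F\setminus F\subset\Sigma_{k-1}(\Omega)$ for a $k$-dimensional face $F$. The same notions apply to the tangent cones themselves.

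Fix a finite family ${\cal P}$ of polyhedra. Let ${\cal U}$ be the set of $\Gamma$-translates of the dilates $N\Omega$ ($\Omega\in{\cal P}$, $N=1,2,\ldots$) and of their tangent cones. Note that $p+C_p\in{\cal U}$ whenever $U\in{\cal U}$ and $p\in\overline U$, because $p+L_p$ meets $\Gamma$.

\begin{lem}\label{lem:sep}
There is $\eta\in(0,1)$ with the following property. If $U\in{\cal U}$ and $p$ lies in a face of $U$ of dimension $k\ge1$, then $U$ coincides with $p+C_p$ in the ball of centre $p$ and radius $\eta\dist\big(p,\Sigma_{k-1}(U)\big)$. The distance to the empty set is taken to be infinite.
\end{lem}
\pf Let $F$ be a $k$-dimensional face of $\Omega\in{\cal P}$. Let $Z$ be the closure of the symmetric difference of $\Omega$ and $p+C_p$; it is the same for all $p\in F$. We have $\overline F\cap Z\subset\overline F\setminus F\subset\Sigma_{k-1}(\Omega)$.

Write $\overline F$ and $Z$ as finite unions of closed convex polyhedra $F_i$ and $Z_j$. If $F_i$ meets $Z_j$, Hoffman's error bound for linear inequalities \cite{H} gives $\dist(p,F_i\cap Z_j)\le C\dist(p,Z_j)$ for $p\in F_i$. Otherwise $\dist(F_i,Z_j)>0$, while $\dist(p,\Sigma_{k-1}(\Omega))$ is bounded on $F$. This proves the statement for $\Omega$. It passes to translates and dilates, and to tangent cones by magnifying a neighbourhood of a point. \eop

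\subsection{Local rules and their total mass}
\begin{defn}
A {\rm rule of range} $R\ge1$ assigns to each $U\in{\cal U}$ a locally finite signed measure $\mu_U$ on $\R^d$, in such a way that
\begin{enumerate}
\item the assignment commutes with translations by $\Gamma$,
\item if $U$ and $U'$ coincide in the ball $B(p,R)$, then $\mu_U$ and $\mu_{U'}$ coincide near $p$.
\end{enumerate}
The rule has {\rm level} $k$ if each $\mu_U$ is supported within distance $R$ of $\Sigma_k(U)$.
\end{defn}
The next statement extends McMullen's local formula for the number of lattice points \cite{M}; see also \cite{BV}, and \cite{RS} for a construction with lattice tiles close to ours. We subtract the contributions of the faces in order of decreasing dimension.

\begin{prop}\label{prop:rule}
There is a constant $\Lambda$, depending only on ${\cal P}$, with the following property. For every rule of range $R$ and level $d$ there is a function $v$ on tangent cones such that
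$$\mu_{N\Omega}(\R^d)=\sum_F v(C_F)\vol(F)\,N^{\dim F}\qquad(\Omega\in{\cal P},\ N\ge\Lambda R).$$
\end{prop}
\pf For each of the finitely many subspaces $L=L_p$, fix a parallelepiped $\Pi_L$ spanned by a basis of $L$ contained in $\Gamma$. Let $D$ bound their diameters.

Let $\mu$ be a rule of range $R$ and level $k\ge1$. Call a point $x$ {\sl free\/} if it lies within distance $R$ of $\Sigma_k(U)$ and at distance more than $4R/\eta$ from $\Sigma_{k-1}(U)$. Let $p$ be a point of $\Sigma_k(U)$ nearest to a free point $x$. By Lemma \ref{lem:sep}, $\Sigma_k(U)$ coincides with $p+L_p$ in $B(p,3R)$. So $p$ is unique, and is the orthogonal projection of $x$ on $p+L_p$.

Spread the mass carried by each free point $x$ uniformly over $p+\Pi_{L_p}$, and leave the remaining mass in place. Call the resulting measure $\nu_U$. No mass has moved by more than $R+D$, and the treatment of $x$ is determined by $U$ in a ball of radius $CR$ about $x$. Hence $\nu$ is a rule of some range $R'\le CR$. For bounded $U$ it has the same total mass as $\m u_U$.

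Suppose $U$ is a translate of a cone $C_F$ with $\dim F=k$. Then $\mu_U$ is periodic along the affine space $\Sigma_k(U)$, and all its mass is carried by free points. After projection and spreading over a period, it becomes a constant multiple of Lebesgue measure on that space. Call the constant $v(C_F)$. For general $U$ put
$$\mu'_U:=\nu_U-\sum_{\dim F=k}v(C_F)\,m_F,$$
where $m_F$ is Lebesgue measure on the face $F$ of $U$. This is a rule of range $R'$, and it vanishes on the cones just considered.

We claim that $\mu'_U$ vanishes near any point $q$ whose distance to $\Sigma_{k-1}(U)$ exceeds a large constant multiple of $R$. This is clear if $\dist(q,\Sigma_k(U))>R+D$. Otherwise choose $p\in\Sigma_k(U)$ with $|p-q|\le R+D$. By Lemma \ref{lem:sep}, $U$ coincides with $p+C_p$ in $B(q,R')$, and the claim follows. Thus $\mu'$ is a rule of level $k-1$ and range at most $CR$.

After $d$ such steps we have a rule $\mu''$ of level $0$ and range $R''\le CR$. When $N/R$ is large, the balls of radius $3R''$ about the vertices of $N\Omega$ are disjoint, and in each of them $N\Omega$ coincides with its tangent cone. The remaining mass is then the sum over the vertices $F$ of $v(C_F):=\mu''_{C_F}(\R^d)$. \eop

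We shall need locality with a function on cones which does not depend on ${\cal P}$.
\begin{defn}
A real function $A$ on admissible polyhedra is $k${\rm -local} if there is a function $w$ on cones such that $A(\Omega)=\sum_{\dim F=k}w(C_F)\vol(F)$ for all $\Omega$.
\end{defn}
\begin{rk}\label{rk:local}
Form the vectors $\sum_{\dim F=k}\vol(F)[C_F]$, one for each $\Omega$, in the real vector space freely generated by cones. Since linear forms extend from subspaces, $A$ is $k$-local if and only if it respects all linear relations among these vectors. It is therefore enough to check locality on finite families. Moreover, pointwise limits and integrals of $k$-local functions are $k$-local.
\end{rk}
For a quantity $Q(\Delta_U)$ we set
$$\langle Q(\Delta)\rangle_N:=Q(\Delta_{N\Omega})\ \hbox{ if }\Gamma=\Z^d,\qquad \langle Q(\Delta)\rangle_N:=\int_{[0,1]^d}Q(\Delta_{N\Omega+y})\,dy\ \hbox{ if }\Gamma=\R^d.$$

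\begin{prop}\label{prop:poly}
For every real polynomial $P$ there are $k$-local functions $c_k(P,\cdot)$, $0\le k\le d$, such that
$$\langle\Tr P(\Delta)\rangle_N=\sum_{k=0}^dc_k(P,\Omega)\,N^k\qquad\hbox{for }N\ge\Lambda\max(1,\deg P).$$
Here $\Lambda$ depends only on $\Omega$.
\end{prop}
\pf Let $dx$ be counting measure on $\Gamma=\Z^d$, or Lebesgue measure on $\Gamma=\R^d$. Put
$$\mu_U(dx):=P(\Delta_{U-x})(0,0)\,dx,$$
the matrix entry being zero if $0$ is not a vertex. This entry depends only on $U\cap B(x,\deg P+1+\sqrt d)$. So $\mu$ is a rule of level $d$ and range $\deg P+2+\sqrt d$. Its total mass for $U=N\Omega$ is $\langle\Tr P(\Delta)\rangle_N$. Apply Proposition \ref{prop:rule}. The coefficients of the resulting polynomial in $N$ do not depend on the family ${\cal P}$, so they are local by Remark \ref{rk:local}. \eop

In particular, taking $P=1$, we have $\langle\#V\rangle_N=\sum_kn_k(\Omega)N^k$ for large $N$, with $n_k$ a $k$-local function.

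\section{DISCRETE AND CONTINUOUS SPECTRA}
We fix an admissible polyhedron $\Omega$ and write $U=N\Omega+y$. All estimates hold for large $N$ and are uniform in $y\in\R^d$. Let $s_1\le s_2\le\cdots$ be the square roots of the eigenvalues of $\Delta_U$, and let $\sigma_j:=\sqrt{\lambda_j}/N$ be those of $D_U$. We compare them by transplanting test functions, a classical method (see \cite{W}, \cite{BIK}). Norms are $\ell^2$ or $L^2$ norms, and we set
$$K:=2\sqrt d,\qquad U^+:=\{x,\ \dist(x,U)<K\},\qquad U^-:=\{x,\ \dist(x,\R^d\setminus U)>K\}.$$

\subsection{Interpolation and averaging}
Given a function $f$ on the vertices of a family of unit lattice cubes, let $If$ be its extension which is affine in each coordinate on each cube. On a cube, $\partial_iIf$ is a convex combination of the increments of $f$ along the $2^{d-1}$ edges parallel to the $i$-th axis. The weights have integral $2^{1-d}$, and an edge belongs to at most $2^{d-1}$ cubes. Jensen's inequality gives
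\begin{equation}\label{eq:I}
\|\nabla If\|^2\le{\cal E}(f).
\end{equation}

In the other direction, let $Mu(x)$ be the mean of $u$ over the cell $x+[-\frac12,\frac12]^d$. The increment of $Mu$ along an edge parallel to the $i$-th axis is the integral of $\partial_iu$ against a probability density supported in the two adjacent cells. These densities sum to at most $1$ over parallel edges. Let $W$ be the union of the cells centred at the vertices of a subgraph of $\Z^d$, and let $u$ be of class $H^1$ near $W$. On this subgraph we have
\begin{equation}\label{eq:M}
{\cal E}(Mu)\le\|\nabla u\|^2_{L^2(W)},\qquad \|Mu\|\le\|u\|_{L^2(W)}\le\|Mu\|+C\|\nabla u\|_{L^2(W)}.
\end{equation}
The last bound is the Poincar\'e inequality on each cell.

\subsection{Pushing a Lipschitz polyhedron into itself}
The boundary is handled by means of an inward-pointing vector field, as in \cite{Gr}, Section 1.5.
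\begin{lem}\label{lem:push}
If $\Omega$ is Lipschitz, there is a diffeomorphism $\Phi$ of $\R^d$ such that
$$|\Phi(x)-x|\le C,\qquad \|\Phi'(x)-{\rm Id}\|\le C/N,\qquad \Phi(U^+)\subset U^-,$$
and such that the segment $[x,\Phi(x)]$ lies in $U$ whenever $x\in U$.
\end{lem}
\pf By the Lipschitz condition there are a finite open cover $(O_i)$ of $\overline\Omega$, vectors $e_i$ and $\kappa>0$ such that $x+s(e_i+u)\in\Omega$ for $x\in\overline\Omega\cap O_i$, $|u|<\kappa$ and $0<s<\kappa$. Choose smooth functions $\chi_i\ge0$, compactly supported in $O_i$, with sum $1$ on $\overline\Omega$. Put $X:=\sum\chi_ie_i$. Performing the displacements $s\chi_i(x)(e_i+u)$ one after another, we find that
$$B\big(x+sX(x),\kappa s\big)\subset\Omega\qquad(x\in\overline\Omega,\ 0<s\le s_0)$$
for some $s_0>0$. Set $\Phi(x):=x+(4K/\kappa)X\big((x-y)/N\big)$.

For $x\in U^+$ choose $x'\in U$ with $|x-x'|<K$. Then $|\Phi(x)-\Phi(x')|<2K$ and $B(\Phi(x'),4K)\subset U$, so $\Phi(x)\in U^-$. The other properties are immediate for large $N$. \eop

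\subsection{Comparison of eigenvalues}
\begin{lem}\label{lem:transfer}
Let $\Omega$ be Lipschitz. Let $H$ be $H_0^1(U)$ in the Dirichlet case and $H^1(U)$ in the Neumann case. There are linear maps $A:H\to\ell^2(V)$ and $B:\ell^2(V)\to H$ such that
\begin{align*}
{\cal E}(Au)^{1/2}&\le(1+C/N)\|\nabla u\|, &\|Au\|&\ge(1-C/N)\|u\|-C\|\nabla u\|,\\
\|\nabla Bf\|&\le(1+C/N)\,{\cal E}(f)^{1/2}, &\|Bf\|&\ge(1-C/N)\|f\|-C\,{\cal E}(f)^{1/2}.
\end{align*}
\end{lem}
\pf Changing variables by $\Phi^{\pm1}$ multiplies the norm of a function, or of its gradient, by $1+O(1/N)$.
\begin{enumerate}
\item In the Dirichlet case, extend all functions by zero and set
$$Au:=M(u\circ\Phi^{-1}),\qquad Bf:=(If)\circ\Phi^{-1}.$$
These have the required supports by Lemma \ref{lem:push}. Three of the inequalities follow from \eqref{eq:I} and \eqref{eq:M}. For the fourth, note that $MIf(x)$ is a convex combination of values of $f$ at vertices of cubes containing $x$. Hence $\|If\|\ge\|MIf\|\ge\|f\|-C{\cal E}(f)^{1/2}$.
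\item In the Neumann case set
$$Au:=M(u\circ\Phi)|_V,\qquad Bf:=(If)|_U.$$
The union $W$ of the cells centred in $V$ satisfies $U\subset W\subset U^+$. So these maps are well defined, and the two energy bounds follow from \eqref{eq:I} and \eqref{eq:M}.

For $0\le t\le1$ the map $x\mapsto x+t(\Phi(x)-x)$ sends $U$ injectively into $U$ with Jacobian close to $1$. Integrating in $t$ gives $\|u\circ\Phi-u\|_{L^2(U)}\le C\|\nabla u\|$. With \eqref{eq:M} this gives the lower bound on $\|Au\|$.

Let $x\in V$, and let $z$ lie in the cell centred at $x$. Some cube with vertex $x$ meets $U$, say at $z'$. The segment $[z',\Phi(z')]$, followed by $\Phi([z',z])$, is a path of bounded length in $U$. The closed cubes meeting this path all belong to $G(U)$, and their edges form a connected graph of bounded size. Therefore $ABf(x)$ is a convex combination of values of $f$ at bounded graph distance from $x$. It follows that $\|ABf-f\|\le C{\cal E}(f)^{1/2}$. Since $\|ABf\|\le(1+C/N)\|Bf\|$, we obtain the lower bound on $\|Bf\|$. \eop
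\end{enumerate}

\begin{prop}\label{prop:eig}
For every admissible $\Omega$ there are $c_0,c_1>0$ and $\alpha\in(0,1]$ such that:
\begin{enumerate}
\item if $\sigma_j\le c_0$, then $j\le\#V$, $s_j\ge\sigma_j/2$ and $|s_j-\sigma_j|\le C\sigma_j^{1+\alpha}$,
\item if $\sigma_j>c_0$ and $j\le\#V$, then $s_j\ge c_1$.
\end{enumerate}
If $\Omega$ is Lipschitz one can take $\alpha=1$.
\end{prop}
\pf Suppose $\Omega$ is Lipschitz. Apply $A$, respectively $B$, to the span of the first $j$ eigenfunctions. The min-max principle gives
$$s_j\le\frac{(1+C/N)\,\sigma_j}{1-C/N-C\sigma_j},\qquad \sigma_j\le\frac{(1+C/N)\,s_j}{1-C/N-Cs_j}$$
whenever the denominators are positive. In the first case $A$ is injective on that span, so $j\le\#V$. Thus if one of $s_j,\sigma_j$ is small, the other is at most twice as large, and $|s_j-\sigma_j|\le C\sigma_j(\sigma_j+1/N)$. As $1/N\le C\sigma_j$ when $\sigma_j\neq0$, both assertions follow.

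The Dirichlet case without the Lipschitz assumption is proved in the Appendix. \eop

In particular $\Delta_U$ has exactly $b$ zero eigenvalues. Since $\#V\le CN^d$, we also recover the Weyl bound $\lambda_j\ge cj^{2/d}$ for $j>b$.

\section{FINITE RANGE TRACES}
\subsection{A decomposition of the logarithm}
The spectrum of $\Delta_U$ lies in $[0,4d]$. We parametrise this interval by
$$\lambda=4d\sin^2(\theta/2),\qquad 0\le\theta\le\pi.$$
Fix a real even Schwartz function $\varphi$ with $\varphi(0)=1$, whose Fourier transform $\hat\varphi(\xi)=\int\varphi(x)e^{-ix\xi}dx$ is supported in $[-1,1]$ and vanishes at $0$. Following \cite{B}, we periodise its dilates. By Poisson summation, for $r\ge1$,
\begin{equation}\label{eq:phir}
\varphi_r(\theta):=\sum_{n\in\Z}\varphi\big(r(\theta+2\pi n)\big)=\frac1{\pi r}\sum_{n\ge1}\hat\varphi(n/r)\cos n\theta.
\end{equation}
Since $\cos\theta=1-\lambda/2d$, we have $\varphi_r(\theta)=P_r(\lambda)$ for a polynomial $P_r$ of degree at most $r$. Moreover
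\begin{equation}\label{eq:alias}
|\varphi_r(\theta)-\varphi(r\theta)|\le Cr^{-d-3}\qquad(0\le\theta\le\pi,\ r\ge1).
\end{equation}
We write
$$m:=\lim_{t\to0^+}\Big(\int_t^\infty\varphi(\rho)\frac{d\rho}\rho+\log t\Big).$$

\begin{lem}\label{lem:log}
For $0<\lambda\le4d$ we have
\begin{equation}\label{eq:log}
\log\lambda=\log d-2\int_1^\infty P_r(\lambda)\frac{dr}r.
\end{equation}
At $\lambda=0$ we have $\int_1^\infty\big(P_r(0)-1\big)\,dr/r=-m$.
\end{lem}
\pf Put $\chi(t):=\frac1\pi\int_t^\infty\hat\varphi$. This function has bounded variation, and $\chi(0)=\varphi(0)=1$. By \eqref{eq:phir},
$$\int_1^R\varphi_r(\theta)\frac{dr}r=\sum_{n\ge1}\chi(n/R)\frac{\cos n\theta}n.$$
By summation by parts, the right-hand side tends to $\sum_{n\ge1}\cos(n\theta)/n=-\log\big(2\sin(\theta/2)\big)$ as $R\to\infty$. This is \eqref{eq:log}. Now write
$$-\log\big(2\sin(\theta/2)\big)=\int_\theta^\infty\varphi(\rho)\frac{d\rho}\rho+\int_1^\infty\big(\varphi_r(\theta)-\varphi(r\theta)\big)\frac{dr}r$$
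and let $\theta\to0$, using \eqref{eq:alias}. This gives the second assertion. \eop

We are thus led to the following two traces.
\begin{defn}
With $\omega_j:=\sqrt{\lambda_j/d}$, we set for $r\ge1$ and $\rho>0$
$$T_N(r):=\langle\Tr P_r(\Delta)\rangle_N,\qquad T(\rho):=\sum_{j\ge1}\varphi(\rho\,\omega_j).$$
\end{defn}
Both are continuous. By the Weyl bound, $T(\rho)-b$ decreases rapidly as $\rho\to\infty$.

\subsection{Macroscopic ranges}
\begin{prop}\label{prop:large}
There is $N_0$ such that, for every $\kappa>0$, all $N\ge N_0$ and all $r\ge\max(1,\kappa N)$,
$$|T_N(r)-T(r/N)|\le C_\kappa\,r^{-\alpha}.$$
\end{prop}
\pf It suffices to treat a single translate $U$. Let $\theta_j=2\arcsin\big(s_j/(2\sqrt d)\big)$ be the angles of the eigenvalues of $\Delta_U$, and put $\rho:=r/N\ge\kappa$. By \eqref{eq:alias}, replacing each $\varphi_r(\theta_j)$ by $\varphi(r\theta_j)$ changes the trace by $O(N^dr^{-d-3})=O_\kappa(r^{-3})$. The zero modes then contribute $b$ to both traces.

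For $0<\sigma_j\le c_0$, Proposition \ref{prop:eig} gives $\theta_j\ge\omega_j/(2N)$ and $|\theta_j-\omega_j/N|\le C(\omega_j/N)^{1+\alpha}$. Using $|\varphi'(t)|\le Ct^{-d-2-\alpha}$ we get
$$|\varphi(r\theta_j)-\varphi(\rho\omega_j)|\le Cr\,(\omega_j/N)^{1+\alpha}(\rho\omega_j)^{-d-2-\alpha}=Cr^{-\alpha}(\rho\omega_j)^{-d-1}.$$

For $\sigma_j>c_0$ we have $\rho\omega_j\ge cr$, so $|\varphi(\rho\omega_j)|\le Cr^{-1}(\rho\omega_j)^{-d-1}$. The corresponding angles $\theta_j$ are bounded below, so together they contribute $O(N^dr^{-d-3})$.

We conclude by summing over $j$, since $\sum_{j>b}\omega_j^{-d-1}$ converges. \eop

\subsection{Short ranges}
We may assume $\Lambda\ge N_0$ in Proposition \ref{prop:poly}. Writing $c_k(r):=c_k(P_r,\Omega)$, we have
\begin{equation}\label{eq:poly}
T_N(r)=\sum_{k=0}^dc_k(r)\,N^k\qquad(N\ge\Lambda r).
\end{equation}
Interpolation at $d+1$ large values of $N$ shows that the $c_k$ are continuous in $r$.

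\begin{prop}\label{prop:small}
There are $k$-local functions $a_k=a_k(\Omega)$ such that
\begin{align}
c_k(r)&=r^{-k}\big(a_k+O(r^{-\alpha})\big)&&(r\ge1),\label{eq:ck}\\
T(\rho)&=\sum_{k=0}^da_k\,\rho^{-k}&&(0<\rho\le1/\Lambda).\label{eq:T}
\end{align}
\end{prop}
\pf Consider the polynomial $Q_r(x):=\sum_kc_k(r)r^kx^k$. By \eqref{eq:poly} and Proposition \ref{prop:large}, for every $X$ we have
\begin{equation}\label{eq:Q}
|Q_r(x)-T(1/x)|\le C_X\,r^{-\alpha}\qquad\hbox{if }\Lambda\le x\le X\hbox{ and }rx\in\Z.
\end{equation}
This applies to the $d+1$ nodes $x_i=i\lceil\Lambda r\rceil/r$, $1\le i\le d+1$. They stay in a fixed interval and are at least $\Lambda$ apart. By Lagrange interpolation, the coefficients of $Q_r$ are bounded uniformly in $r$.

Let $Q(x)=\sum_ka_kx^k$ be the limit of $Q_r$ along some sequence $r\to\infty$. Given $x\ge\Lambda$, apply \eqref{eq:Q} at $\lceil rx\rceil/r$ and pass to the limit. We get $Q(x)=T(1/x)$, which is \eqref{eq:T}.

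Estimate \eqref{eq:Q} now says that $Q_r-Q$ is $O(r^{-\alpha})$ at the nodes. A second interpolation gives \eqref{eq:ck}. Finally $a_k=\lim r^kc_k(r)$ is $k$-local by Remark \ref{rk:local}. \eop

\section{RENORMALISED DETERMINANTS}
\subsection{The zeta-regularised determinant as a finite part}
Put $\varepsilon:=1/\Lambda$. By \eqref{eq:T}, the Hadamard finite part of $\int_0^\infty(T(\rho)-b)\,d\rho/\rho$ is
\begin{equation}\label{eq:fp}
{\cal F}:=\int_\varepsilon^\infty\big(T(\rho)-b\big)\frac{d\rho}\rho-\sum_{k=1}^d\frac{a_k}k\,\varepsilon^{-k}+(a_0-b)\log\varepsilon.
\end{equation}

\begin{lem}\label{lem:zeta}
The function $\zeta_\Omega$ is meromorphic on the plane and regular at $0$, and
$$\zeta_\Omega(0)=a_0-b,\qquad 2{\cal F}=\zeta_\Omega'(0)+(2m+\log d)\,\zeta_\Omega(0).$$
\end{lem}
\pf The Mellin transform ${\cal M}(s):=\int_0^\infty\varphi(\rho)\rho^{s-1}d\rho$ extends meromorphically to the plane, and ${\cal M}(s)=s^{-1}+m+O(s)$ at the origin. For ${\rm Re}\,s>d$ we have
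$$\int_0^\infty\big(T(\rho)-b\big)\rho^{s-1}d\rho={\cal M}(s)\,d^{s/2}\,\zeta_\Omega(s/2).$$
Split the integral at $\varepsilon$ and use \eqref{eq:T}. The left-hand side extends meromorphically, and equals $(a_0-b)/s+{\cal F}+O(s)$ at the origin. Comparing Laurent coefficients gives the result. \eop

\subsection{The asymptotic expansion}
\begin{thm}\label{thm:main}
Fix $d\ge1$, the Dirichlet or the Neumann condition, and $\Gamma=\Z^d$ or $\R^d$. There is a real function $w$ on polyhedral cones such that, for every admissible polyhedron $\Omega$ with vertices in $\Gamma$,
$$\langle\log\detp\Delta\rangle_N=\sum_Fw(C_F)\vol(F)\,N^{\dim F}-2\zeta_\Omega(0)\log N+\log\operatorname{det}_\zeta D_\Omega+O(N^{-\alpha}).$$
Here $\alpha=\alpha(\Omega)>0$, and $\alpha=1$ if $\Omega$ is Lipschitz. Moreover $\zeta_\Omega(0)+b$ is a sum over the vertices of $\Omega$ of terms depending only on their tangent cones.
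\end{thm}
\pf Summing Lemma \ref{lem:log} over the spectrum gives, for large $N$,
\begin{equation}\label{eq:start}
\langle\log\detp\Delta\rangle_N=\Big(\sum_{k=0}^dn_kN^k-b\Big)\log d-2bm-2\int_1^\infty\big(T_N(r)-b\big)\frac{dr}r.
\end{equation}
We split the integral at $r=\varepsilon N$. By Proposition \ref{prop:large},
$$\int_{\varepsilon N}^\infty\big(T_N(r)-b\big)\frac{dr}r=\int_\varepsilon^\infty\big(T(\rho)-b\big)\frac{d\rho}\rho+O(N^{-\alpha}).$$
For $r\le\varepsilon N$ we use \eqref{eq:poly}. By \eqref{eq:ck}, the integrals
$$\gamma_k:=\int_1^\infty c_k(r)\frac{dr}r\quad(k\ge1),\qquad \gamma_0:=\int_1^\infty\big(c_0(r)-a_0\big)\frac{dr}r$$
converge absolutely, and
\begin{align*}
N^k\int_1^{\varepsilon N}c_k(r)\frac{dr}r&=\gamma_kN^k-\frac{a_k}k\,\varepsilon^{-k}+O(N^{-\alpha})\qquad(k\ge1),\\
\int_1^{\varepsilon N}\big(c_0(r)-b\big)\frac{dr}r&=\gamma_0+(a_0-b)\log(\varepsilon N)+O(N^{-\alpha}).
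\end{align*}
Adding these contributions and using \eqref{eq:fp}, we obtain
$$\int_1^\infty\big(T_N(r)-b\big)\frac{dr}r=\sum_{k=0}^d\gamma_kN^k+(a_0-b)\log N+{\cal F}+O(N^{-\alpha}).$$

Insert this in \eqref{eq:start} and apply Lemma \ref{lem:zeta}. The multiples of $b(2m+\log d)$ cancel, and we are left with
$$\langle\log\detp\Delta\rangle_N=\sum_{k=0}^dA_kN^k-2\zeta_\Omega(0)\log N-\zeta_\Omega'(0)+O(N^{-\alpha}),$$
where
\begin{equation}\label{eq:Ak}
A_k=n_k\log d-2\gamma_k\quad(k\ge1),\qquad A_0=n_0\log d-2\gamma_0-(2m+\log d)\,a_0.
\end{equation}
By Propositions \ref{prop:poly} and \ref{prop:small} and Remark \ref{rk:local}, each $A_k$ is $k$-local. The dimension of a face can be read off from its tangent cone, so a single function $w$ serves for all $k$. The last assertion is the $0$-locality of $a_0$. \eop

\begin{rk}
The exponent $1$ cannot be improved in general. For $\Omega=(0,1)\subset\R$ with Neumann conditions, $\detp\Delta_{N\Omega}=N+1$.
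\end{rk}

\subsection{Spanning trees and ratios of determinants}
From now on $\Gamma=\Z^d$, so that Theorem \ref{thm:main} is formula \eqref{eq:intro}. In the Dirichlet case, $\det\Delta_U$ is the number of spanning trees with wired boundary. For free boundary we have the following statement, in which all quantities refer to the Neumann condition.

\begin{cor}\label{cor:trees}
Let $\Omega$ be a connected Lipschitz lattice polyhedron. The number $\tau_N$ of spanning trees of $G(N\Omega)$ satisfies
$$\log\tau_N=\sum_Fw(C_F)\vol(F)\,N^{\dim F}-\big(d+2\zeta_\Omega(0)\big)\log N+\log\frac{\det_\zeta D_\Omega}{\vol(\Omega)}+O(1/N).$$
\end{cor}
\pf The matrix-tree theorem gives $\tau_N=\detp\Delta_{N\Omega}/\#V$, and $\#V=\vol(\Omega)N^d\big(1+O(1/N)\big)$. \eop

\begin{cor}\label{cor:ratio}
Let $\Omega$ and $\Omega'$ be admissible lattice polyhedra. Suppose that, for every cone, the faces having that tangent cone have the same total volume in $\Omega$ and in $\Omega'$. Then
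$$\frac{\detp\Delta_{N\Omega}}{\detp\Delta_{N\Omega'}}=\frac{\det_\zeta D_\Omega}{\det_\zeta D_{\Omega'}}+O(N^{-\alpha})$$
for some $\alpha>0$. One can take $\alpha=1$ if both are Lipschitz.
\end{cor}
\pf By Theorem \ref{thm:main}, the sums over faces agree and $\zeta_\Omega(0)=\zeta_{\Omega'}(0)$. \eop

\begin{ex}
Let $\Omega_a=(0,10)^3\setminus(a+[0,1]^3)$ with $a\in\{1,\ldots,8\}^3$. Corollary \ref{cor:ratio} applies to any two positions of the cavity. The ratio of the corresponding numbers of spanning trees, free or wired, therefore converges to the ratio of the zeta-regularised determinants.
\end{ex}
\begin{ex}
Let $\Omega\subset\R^3$ be a right prism over a convex lattice polygon with angles $\beta_i$, with Dirichlet conditions. Its heat trace is the product of those of the polygon and of an interval. Their constant terms are $\sum_i(\pi^2-\beta_i^2)/(24\pi\beta_i)$ \cite{BS} and $-\frac12$, and $\zeta_\Omega(0)$ is the product of these two numbers. The coefficient of $\log N$ in \eqref{eq:intro} is therefore $\sum_i(\pi^2-\beta_i^2)/(24\pi\beta_i)$.
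\end{ex}

\section*{Appendix: Polyhedra which are not Lipschitz}
We prove Proposition \ref{prop:eig} in the Dirichlet case for an arbitrary polyhedron. Lemma \ref{lem:push} is replaced by the decay of eigenfunctions near the boundary. That such decay follows from a Hardy inequality is shown by E.~B.~Davies in \cite{D2}; we include the short argument needed here.

\medskip
We first enlarge $U$. Let $Q$ be a closed cube containing $\overline\Omega$ in its interior. Then $Q\setminus\Omega$ is a finite union of closed $d$-simplices $S_i$. Shrink each $NS_i+y$ about its barycentre by the factor $1-t/N$, and remove the resulting simplices from the interior of $NQ+y$. Call the remaining open set $O$, and put $\delta:=\dist(\cdot,\R^d\setminus O)$. For a sufficiently large fixed $t$ there is a constant $K'$ such that
\begin{equation}\label{eq:O}
\{\delta\ge K'\}\subset U^-\subset U^+\subset O.
\end{equation}

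The complement of $O$ is a union of simplices of fixed shapes and of size comparable to $N$, together with the exterior of the cube. So for $x\in O$, the ball $B(x,2\delta(x))$ contains a ball of radius $c\,\delta(x)$ disjoint from $O$. A fixed proportion of the rays from $x$ therefore leave $O$ within distance $2\delta(x)$. Averaging the one-dimensional Hardy inequality over directions (\cite{D1}, Section 1.5), we get
\begin{equation}\label{eq:hardy}
\int_O u^2\delta^{-2}\le C\int_O|\nabla u|^2\qquad\big(u\in H_0^1(O)\big),
\end{equation}
uniformly in $N$.

\medskip
Let $t_j^2$ be the $j$-th Dirichlet eigenvalue of $O$. Let $u$ be a unit vector in the span of the first $j$ eigenfunctions, so that $\|\nabla u\|\le t_j$ and $\|D_Ou\|\le t_j^2$. Set
$$E(h):=\int_{\{0<\delta<h\}}\big(|\nabla u|^2+u^2\delta^{-2}\big).$$
By \eqref{eq:hardy}, $E(h)\le Ct_j^2$ for all $h$. Let $\chi_h$ equal $1$ where $\delta\le h$, equal $0$ where $\delta\ge2h$, and be affine in $\delta$ in between. Applying \eqref{eq:hardy} to $\chi_hu$ and integrating by parts, we find
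\begin{align*}
E(h)\le C\int|\nabla(\chi_hu)|^2&=C\int\big(\chi_h^2\,u\,D_Ou+|\nabla\chi_h|^2u^2\big)\\
&\le2Ch\,t_j^2\,E(2h)^{1/2}+4C\big(E(2h)-E(h)\big).
\end{align*}
Hence $E(h)\le2^{-\alpha}E(2h)+Ch^2t_j^4$ for some $\alpha\in(0,1)$ depending only on $\Omega$. Iterate this until $h$ is comparable to $1/t_j$. We obtain
$$E(h)\le C(ht_j)^\alpha\,t_j^2\qquad(ht_j\le1).$$

\medskip
Now let $t_j$ be small, and put $v:=(1-\chi_{K'})u$. By \eqref{eq:O} this function is supported in $U^-$, and
$$\|\nabla v\|^2\le t_j^2+CE(2K')\le t_j^2(1+Ct_j^\alpha),\qquad \|v\|^2\ge1-CE(2K')\ge1-Ct_j^2.$$
Use $v$ as a test function for $D_U$, and $Mv$ as a test function for $\Delta_U$. By \eqref{eq:M} and the min-max principle, $j\le\#V$ and
$$\max(\sigma_j,s_j)\le t_j(1+Ct_j^\alpha).$$

Conversely, $t_j\le\sigma_j$ because $U\subset O$. Also $If\in H_0^1(O)$ for $f\in\ell^2(V)$, and $\|If\|\ge\|f\|-C{\cal E}(f)^{1/2}$ as in the proof of Lemma \ref{lem:transfer}. By \eqref{eq:I}, $t_j\le s_j/(1-Cs_j)$ when $s_j$ is small.

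Thus if one of $\sigma_j$, $s_j$ is small, then $t_j$ is small, and both are equal to $t_j\big(1+O(t_j^\alpha)\big)$. This proves Proposition \ref{prop:eig}. \eop

\end{document}
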